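\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Le}{\mathbb{L}}
\newcommand{\Ve}{\mathbb{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\spa}{\mathrm{span}}
\newcommand{\po}{{\hspace*{-1ex}}{\bf .  }}
\def\<{{\langle}}
\def\>{{\rangle}}
\def\a{\alpha}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\proof{\noindent\emph{Proof: }}
\def\qed{\unskip\nobreak\hspace{8pt}\rule{4pt}{7pt}\par\vspace{2ex}}

\begin{document}

\title{Conformal Kaehler submanifolds in codimension at most two:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Carvalho, Chion and Dajczer showed that a conformal immersion of a
nowhere flat Kaehler manifold $M^{2n}$ into $\R^{2n+\ell}$, where
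$\ell\leq 2$ and $n\geq\ell+3$, arises locally from an isometric
immersion into $\R^{2n+1}$ or $\R^{2n+2}$. We give a short and
self-contained proof. A dimension count produces a light-like normal
field along the lift of the immersion to the light cone. Locally, this
field is constant or traces a curve, and in the second case parallel
transport along the curve factors the immersion explicitly.
\end{abstract}

In what follows $(M^{2n},J)$ is a connected Kaehler manifold of complex
dimension $n$ and $f\colon M^{2n}\to\R^{2n+\ell}$ is a \emph{conformal
Kaehler submanifold}: an immersion whose induced metric is $\lambda^2$
times the Kaehler metric, for some smooth function $\lambda>0$. When
$\lambda=1$ one speaks of a \emph{real Kaehler submanifold}, and of a
\emph{real Kaehler hypersurface} if, in addition, $\ell=1$ and $M^{2n}$
has no flat points. Immersions that differ by a Moebius transformation
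of the ambient space are called \emph{conformally congruent}.

The purpose of this note is to give a simpler proof of two theorems of
de~Carvalho, Chion and Dajczer \cite{CCD}. The first reduces the case
of codimension one to the hypersurfaces classified by Dajczer and
Gromoll \cite{DG}. In \cite{CCD} it is stated for simply connected
manifolds, an assumption that we do not need.

\begin{theorem}\po\label{main1}
If $n\geq 4$ and $M^{2n}$ has no flat points, then every conformal
Kaehler submanifold $f\colon M^{2n}\to\R^{2n+1}$ is conformally
congruent to a real Kaehler hypersurface.
\end{theorem}

In codimension two, which is the main case, compositions also appear.

\begin{theorem}\po\label{main2}
Assume that $n\geq 5$ and that $M^{2n}$ has no flat points. Given a
conformal Kaehler submanifold $f\colon M^{2n}\to\R^{2n+2}$, there is an
open dense subset $M_0\subset M^{2n}$ each of whose connected
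components $N$ satisfies one of the following:
\begin{itemize}
\item[(i)] Some real Kaehler submanifold $g\colon N\to\R^{2n+2}$ is
conformally congruent to $f|_N$.
\item[(ii)] There are a real Kaehler hypersurface
$g\colon N\to\R^{2n+1}$, an open subset $V\subset\R^{2n+1}$ containing
$g(N)$ and a conformal immersion $h\colon V\to\R^{2n+2}$ such that
$f|_N=h\circ g$.
\end{itemize}
\end{theorem}

We keep the starting point of \cite{CCD}, which is to lift $f$ to the
light cone, find a light-like normal field $\delta$ with vanishing
shape operator, and study its derivative. In \cite{CCD} the field is
obtained from a nullity estimate for flat bilinear forms with values in
a space of split signature. Al\'{\i}as, Chion and Dajczer later
obtained $\delta$ for all $\ell\leq n-3$ in the course of proving
Theorem~1 of \cite{ACD}, by means of another nullity estimate, namely,
Proposition~11 of Chion and Dajczer \cite{CD}. Thus the statement of
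Proposition~\ref{delta} below is known. Its proof here needs neither
estimate and has no cases.

The remainder of the argument in \cite{CCD} is a case analysis of the
Codazzi equations, followed by two results on compositions taken from
the literature and by an application of Theorem~\ref{main1}. We replace
all this by regarding $\delta$ as a map into the light cone. Its rank
is at most one, and where the rank is one both $g$ and $h$ are given by
formulas in terms of the curve traced by $\delta$. The tools used are
the Gauss equation, the constant rank and implicit function theorems,
and one linear differential equation.

Several ingredients are borrowed. Lemma~\ref{moore} is Moore's regular
element argument \cite{Mo} with a dimension count that also occurs in
\cite{CD}. The complexified Gauss equation is used as in Florit, Hui
and Zheng \cite{FHZ}. That a $J$-invariant umbilical foliation is
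totally geodesic, which is the idea behind one step of
Lemma~\ref{rank}, is exploited in \cite{CCD} and by Dajczer and Vlachos
\cite{DV}. Finally, our $h$ is an envelope of a one-parameter family of
hyperspheres, as in the classical description of conformally flat
hypersurfaces; see \cite{CDM}.

\section{Preliminaries}

\subsection{The light cone}

We recall the light-cone model of Moebius geometry; see Chapter~9 of
\cite{DT}. Write Lorentzian space as an orthogonal sum
$\Le^{m+2}=\R^m\oplus\spa\{v,w\}$, where $v,w$ are light-like and
$\<v,w\>=1$, and let $\Ve^{m+1}$ be the set of all nonzero light-like
vectors. The map
$$
\Psi(y)=v+y-\frac{1}{2}\|y\|^2w
$$
is an isometry of $\R^m$ onto $\{z\in\Ve^{m+1}:\<z,w\>=1\}$. Define
$$
\Pi\colon\Ve^{m+1}\setminus\R w\to\R^m,\qquad
\Pi(z)=\Psi^{-1}(z/\<z,w\>).
$$
The letters $w,\Psi,\Pi$ are used for every $m$. If $T$ is a linear
isometry of $\Le^{m+2}$, then $\Pi\circ T\circ\Psi$ is a Moebius
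transformation of $\R^m$.

Any map $H$ into $\Ve^{m+1}$ satisfies $\<H,H\>=0=\<H_*X,H\>$. Hence
multiplying $H$ by a function $\mu$ multiplies the induced metric by
$\mu^2$. In particular, $\Pi\circ H$ is a conformal immersion whenever
$H$ is an isometric immersion into $\Ve^{m+1}\setminus\R w$. For the
same reason,
$$
F=\frac{1}{\lambda}\Psi\circ f\colon M^{2n}\to
\Ve^{2n+\ell+1}\subset\Le^{2n+\ell+2}
$$
is an isometric immersion, and $\Pi\circ F=f$. The normal spaces
$N_FM(x)$ are Lorentzian of dimension $\ell+2$. We denote by $\a$ the
second fundamental form of $F$, by $A_\xi$ its shape operators, and by
$N_1(x)$ the span of the values of $\a$ at $x$. Differentiating
$\<F,F\>=0$ shows that the position vector $F$ is normal and that
\be\label{sff}
\<\a(X,Y),F\>=-\<X,Y\>.
\ee

\begin{proposition}\po\label{constant}
If $\<F,\delta\>=1$ for a constant light-like vector $\delta$, then $f$
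is conformally congruent to a real Kaehler submanifold.
\end{proposition}

\proof Take a linear isometry $T$ with $T\delta=w$. Then
$\<TF,w\>=1$, so $TF=\Psi\circ g$ for an isometric immersion $g$, and
$g=\Pi\circ T\circ F=(\Pi\circ T\circ\Psi)\circ f$.\qed

\subsection{Flat bilinear forms}

A subspace is called \emph{isotropic} if the inner product vanishes
identically on it. An isotropic subspace of a real Lorentzian space has
dimension at most one.

\begin{lemma}\po\label{moore}
Let $\beta\colon V_1\times V_2\to V_3$ be a bilinear map between
finite-dimensional complex vector spaces, where $V_3$ carries a
nondegenerate symmetric bilinear form. Assume that $\beta$ is
\emph{flat}, that is,
\be\label{flat}
\<\beta(Z,X),\beta(W,Y)\>=\<\beta(Z,Y),\beta(W,X)\>
\ee
for all $Z,W\in V_1$ and $X,Y\in V_2$. If $\dim V_1>\dim V_3$, then
there are a subspace $K\subset V_1$ and an isotropic subspace
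$\U\subset V_3$ such that
$$
\beta(K,V_2)\subset\U\;\;\mbox{and}\;\;\dim K>\dim\U.
$$
\end{lemma}

\proof Choose $X\in V_2$ so that $B_X=\beta(\,\cdot\,,X)$ has the
largest possible rank $r$. Let $K$ and $E$ be the kernel and the image
of $B_X$, and set $\U=E\cap E^\perp$. Then
$$
\dim K=\dim V_1-r>\dim V_3-r=\dim E^\perp\geq\dim\U.
$$
Let $Z\in K$ and $Y\in V_2$. By \eqref{flat} we have
$\beta(Z,Y)\in E^\perp$. Let $B_XW_1,\ldots,B_XW_r$ be a basis of $E$.
For $\epsilon\neq 0$ the $r+1$ vectors
$$
B_{X+\epsilon Y}W_1,\;\ldots,\;B_{X+\epsilon Y}W_r,\;\;
\beta(Z,Y)=B_{X+\epsilon Y}(Z/\epsilon)
$$
are linearly dependent, since $r$ is maximal. Letting $\epsilon\to 0$
gives $\beta(Z,Y)\in E$.\qed

\section{The proofs}

Both theorems rest on the following pointwise statement.

\begin{proposition}\po\label{delta}
Assume that $\ell\leq n-3$. At each $x\in M^{2n}$ there is a light-like
vector $\delta\in N_1(x)$ with $\<\delta,F\>=1$ and $A_\delta=0$.
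Moreover, there is a subspace $\Delta\subset T_xM$ with
$\dim\Delta\geq 4$ such that
\be\label{levi}
\a(S,S)+\a(JS,JS)=-2\|S\|^2\delta\;\;\mbox{for all}\;\;S\in\Delta.
\ee
\end{proposition}

\proof Extend all tensors at $x$ complex multilinearly. Set
$$
V_1=\{S-iJS:S\in T_xM\},\quad V_2=T_xM\otimes\C,\quad
V_3=N_FM(x)\otimes\C.
$$
The Kaehler identity $R(JX,JY)=R(X,Y)$ gives $R(Z,W)=0$ for
$Z,W\in V_1$. By the Gauss equation, this says that
$\beta=\a|_{V_1\times V_2}$ is flat. Since $n>\ell+2$,
Lemma~\ref{moore} provides subspaces $K$ and $\U$.

For $0\neq Z\in K$ the vector $\a(Z,\bar Z)\in\U$ is real, and its
inner product with $F$ is $-\<Z,\bar Z\>\neq 0$ by \eqref{sff}. The
real vectors in $\U$ form an isotropic subspace of $N_FM(x)$, which is
therefore a line. Thus there is a light-like vector $\delta\in\U$ with
$\<\delta,F\>=1$ such that
$$
\a(Z,\bar Z)=-\<Z,\bar Z\>\delta\;\;\mbox{for all}\;\;Z\in K.
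$$
In particular, $\delta\in N_1(x)$ and $\dim K>\dim\U\geq 1$. Hence
\eqref{levi} holds on the subspace $\Delta=\{S\in T_xM:S-iJS\in K\}$,
of real dimension at least four.

Let $W\in V_1$. Since $\dim K>\dim\U$, the linear map
$\a(\,\cdot\,,\bar W)\colon K\to\U$ vanishes at some $Z\neq 0$. By
conjugation $\a(W,\bar Z)=0$, and then flatness gives
$$
-\<Z,\bar Z\>\<\delta,\a(W,Y)\>=\<\a(Z,\bar Z),\a(W,Y)\>
=\<\a(Z,Y),\a(W,\bar Z)\>=0
$$
for all $Y\in V_2$. As $W$ is arbitrary and $\delta$ is real, we obtain
$A_\delta=0$.\qed

The vector $\delta$ lies in the isotropic subspace
$N_1\cap N_1^\perp$, and hence spans it. Therefore $\delta$ is unique,
and it is smooth on any open subset where $\dim N_1$ is constant. The
orthogonal complement $P$ of $\spa\{F,\delta\}$ in $N_FM$ is positive
definite of dimension $\ell$. By \eqref{sff} and $A_\delta=0$ we have
\be\label{split}
\a(X,Y)=-\<X,Y\>\delta+\a_P(X,Y),
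\ee
where $\a_P$ is the $P$-component of $\a$. Thus the Gauss equation
holds with $\a_P$ in place of $\a$.

Next we view $\delta$ as a map into $\Le^{2n+\ell+2}$. We abbreviate
$c\circ t$ to $c(t)$, and similarly for other compositions.

\begin{lemma}\po\label{rank}
Assume that $\ell\leq 2$, that $n\geq\ell+3$ and that $M^{2n}$ has no
flat points. Suppose that $\delta$ is smooth and of constant rank
$k\geq 1$ on a nonempty open subset. Then $\ell=2$ and $k=1$. Moreover,
near each point of that subset $\delta=c(t)$, where $t$ is a smooth
function and $c$ is a unit speed space-like curve in the light cone
such that
\be\label{jets}
\<F,c(t)\>=1,\quad\<F,c'(t)\>=\<F,c''(t)\>=0,\quad\<F,c'''(t)\>\neq 0.
\ee
\end{lemma}

\proof The vectors $\delta_*X$ are normal because $A_\delta=0$.
Differentiating $\<\delta,\delta\>=0$ and $\<\delta,F\>=1$ shows that
they lie in $P$. Hence $k\leq\ell$. By the constant rank theorem,
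locally $\delta=c(t)$, where $t$ is a submersion onto an open subset of
$\R^k$ and $c$ is an immersion of that subset into the light cone. If
$k=1$ we parametrize $c$ by arc length. The distribution $D=\ker t_*$
is integrable of codimension $k$, and the maps
$$
\xi_i=(\partial_ic)(t),\;\;1\leq i\leq k,\qquad
\sigma=(\partial_1^2c)(t)
$$
are constant along its leaves. The $\xi_i$ are linearly independent
sections of $P$. Differentiating $\<F,\xi_1\>=0=\<\delta,\xi_1\>$ in a
direction $X$ with $t_*X=\partial_1$ gives
\be\label{sigma}
\<F,\sigma\>=0\;\;\mbox{and}\;\;\<\delta,\sigma\>=-\|\xi_1\|^2\neq 0.
\ee
Differentiating the first of these equations along a section $S$ of
$D$, once and then again, we obtain
\be\label{leaf}
\<F_*S,\sigma\>=0\;\;\mbox{and}\;\;
\<F_*\nabla_SS+\a(S,S),\sigma\>=0.
\ee

Suppose that $k=\ell$. Then the $\xi_i$ span $P$. Since they are
constant along $D$, we have $\a_P(S,\,\cdot\,)=0$ for $S\in D$. By the
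Gauss equation, $D$ is contained in the nullity
$\{S:R(S,\,\cdot\,)=0\}$ of the curvature tensor. The nullity is
$J$-invariant and, as there are no flat points, it is a proper
subspace. So its codimension is at least two, which forces $k=2$ and
$D$ to be the nullity. Now let $S$ be a local unit section of $D$. Then
$JS$ is a section of $D$, and so is
$$
\nabla_SS+\nabla_{JS}JS=J[JS,S].
$$
Adding the second equation in \eqref{leaf} for $S$ and for $JS$, and
using the first one and \eqref{split}, we find
$$
0=\<\a(S,S)+\a(JS,JS),\sigma\>=-2\<\delta,\sigma\>.
$$
This contradicts \eqref{sigma}. Hence $k=1$ and $\ell=2$.

Now $\xi_1=c'(t)$ and $\sigma=c''(t)$, so only the last assertion in
\eqref{jets} remains to be proved. Differentiating $\<F,\sigma\>=0$
gives
$$
\<F_*X,\sigma\>=-X(t)\<F,c'''(t)\>.
$$
If $\<F,c'''(t)\>$ vanishes at $x$, then $\sigma(x)$ is normal, and
\eqref{leaf} yields $\<\a(S,S),\sigma\>=0$ for all $S\in D(x)$. Since
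$\dim\Delta\geq 4$ and $D(x)$ is a hyperplane, there is
$0\neq S\in\Delta$ with $S,JS\in D(x)$. Then \eqref{levi} gives
$\<\delta,\sigma\>=0$ at $x$, again contradicting \eqref{sigma}.\qed

\noindent\emph{Proof of Theorem \ref{main1}:} Since there are no flat
points, $\a_P$ vanishes nowhere. Thus $N_1=\R\delta\oplus P$ has
dimension two everywhere, and $\delta$ is smooth on $M^{2n}$. Its rank
is at most one because $\delta_*$ takes values in $P$. If the rank were
one at some point, it would be one nearby, and Lemma~\ref{rank} excludes
this. Hence $\delta$ is constant and Proposition~\ref{constant}
applies.\qed

\noindent\emph{Proof of Theorem \ref{main2}:} On an open dense subset of
$M^{2n}$ the dimension of $N_1$ is locally constant, and on an open
dense subset of it so is the rank $k$ of $\delta$. Let $x_0$ be a point
of the latter. We show that $(i)$ or $(ii)$ holds on a neighborhood of
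$x_0$. If $k=0$, then $(i)$ holds by Proposition~\ref{constant}.
Otherwise, Lemma~\ref{rank} gives a curve $c\colon I\to\Ve^{2n+3}$ and a
function $t\colon N\to I$ on a neighborhood $N$ of $x_0$ that satisfy
\eqref{jets}. Set $s_0=t(x_0)$.

The hyperplane $c'(s_0)^\perp\subset\Le^{2n+4}$ is Lorentzian and
contains the light-like vector $c(s_0)$. Choose a linear isometry
$\Phi(s_0)\colon\Le^{2n+3}\to c'(s_0)^\perp$ that takes $w$ to
$c(s_0)$. Extend it by parallel transport in the normal bundle of $c$,
that is, by solving the linear equation
\be\label{ode}
\Phi'(s)z=-\<\Phi(s)z,c''(s)\>c'(s),\;\;z\in\Le^{2n+3}.
\ee
This equation preserves $\<\Phi z,c'\>=0$, and hence also
$\<\Phi z,\Phi z\>$. So each $\Phi(s)$ is a linear isometry onto
$c'(s)^\perp$. Since $\<c,c''\>=-1$, the curve $c$ solves the same
equation as $\Phi w$, and thus $\Phi(s)w=c(s)$. For maps $\theta$ and
$G$ from a manifold into $I$ and $\Le^{2n+3}$, respectively,
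\eqref{ode} gives
\be\label{unroll}
(\Phi(\theta)G)_*=\Phi(\theta)G_*\;\;\mbox{whenever}\;\;
\<\Phi(\theta)G,c''(\theta)\>=0.
\ee
In that case $\Phi(\theta)G$ and $G$ induce the same metric. We use
this twice.

First we construct $g$. By \eqref{jets} the map $G=\Phi(t)^{-1}F$ is
well defined, light-like, and satisfies $\<G,w\>=\<F,c(t)\>=1$. Hence
there is a smooth map $g\colon N\to\R^{2n+1}$ such that
$$
F=\Phi(t)\Psi(g).
$$
Since $\<F,c''(t)\>=0$, it follows from \eqref{unroll} that $g$ is an
isometric immersion. So it is a real Kaehler hypersurface.

To construct $h$, consider on $I\times\R^{2n+1}$ the function
$$
u(s,y)=\<\Phi(s)\Psi(y),c''(s)\>.
$$
From \eqref{jets}, \eqref{ode} and $\<c',c''\>=0$ we obtain
$$
u(t,g)=0\;\;\mbox{and}\;\;
\frac{\partial u}{\partial s}(t,g)=\<F,c'''(t)\>\neq 0.
$$
By the implicit function theorem, near $(s_0,g(x_0))$ the zero set of
$u$ is the graph $s=\theta(y)$ of a smooth function on a neighborhood
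$V$ of $g(x_0)$. After shrinking $N$ we have $g(N)\subset V$ and
$\theta\circ g=t$. By \eqref{unroll} the map
$$
H\colon V\to\Ve^{2n+3},\qquad H(y)=\Phi(\theta(y))\Psi(y),
$$
is an isometric immersion, and $H\circ g=F$. As $F(x_0)\notin\R w$, we
may shrink $V$ and $N$ so that $H$ avoids $\R w$. Then $h=\Pi\circ H$
is a conformal immersion with $h\circ g=\Pi\circ F=f$ on $N$. This is
$(ii)$.

We have shown that every nonempty open subset of $M^{2n}$ contains a
nonempty connected open subset on which $(i)$ or $(ii)$ holds. Take a
maximal family of pairwise disjoint subsets of this kind and let $M_0$
be its union. Then $M_0$ is open, it is dense by maximality, and its
connected components are the members of the family.\qed

\begin{thebibliography}{99}

\bibitem{ACD} L. J. Al\'{\i}as, S. Chion and M. Dajczer,
\emph{Conformal Kaehler submanifolds}, arXiv:2310.09072.

\bibitem{CDM} M. do Carmo, M. Dajczer and F. Mercuri,
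\emph{Compact conformally flat hypersurfaces},
Trans. Amer. Math. Soc. {\bf 288} (1985), 189--203.

\bibitem{CCD} A. de Carvalho, S. Chion and M. Dajczer,
\emph{Conformal Kaehler Euclidean submanifolds}, arXiv:1909.09990.

\bibitem{CD} S. Chion and M. Dajczer,
\emph{Kaehler submanifolds of the real hyperbolic space},
arXiv:2210.09438.

\bibitem{DG} M. Dajczer and D. Gromoll,
\emph{Real Kaehler submanifolds and uniqueness of the Gauss map},
J. Differential Geom. {\bf 22} (1985), 13--28.

\bibitem{DT} M. Dajczer and R. Tojeiro,
\emph{Submanifold theory: beyond an introduction},
Universitext, Springer, 2019.

\bibitem{DV} M. Dajczer and Th. Vlachos,
\emph{Kaehler submanifolds of hyperbolic space}, arXiv:1811.11526.

\bibitem{FHZ} L. Florit, W. Hui and F. Zheng,
\emph{On real K\"ahler Euclidean submanifolds with non-negative Ricci
curvature}, J. Eur. Math. Soc. {\bf 7} (2005), 1--11.

\bibitem{Mo} J. D. Moore,
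\emph{Submanifolds of constant positive curvature I},
Duke Math. J. {\bf 44} (1977), 449--484.

\end{thebibliography}

\end{document}
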